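\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\FREQ}{\mathrm{Freq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The uniform spanning tree on dense graphs]{A short proof of the local limit theorem for the uniform spanning tree on dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hladk\'y, Nachmias and Tran determined the local limit of the uniform spanning tree on connected graphs that converge to a nondegenerate graphon. We give a short elementary proof of their theorem. Starting from a uniform spanning tree, each vertex in turn tries to make a random neighbor its parent. The tree stays uniform, and a double count shows that almost all attempts succeed. Hence the tree nearly coincides with the graph of a random map, whose local structure can be computed directly. The proof uses no electric networks, graph decompositions, entropy or estimates for the number of spanning trees.

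As a by-product, we remove the logarithmic factor from a recent coupling theorem of M\'esz\'aros and Peled.
\end{abstract}

\maketitle

\section{Introduction}

Seen from a random vertex, a large uniformly chosen labelled tree looks like an infinite path with an independent Poisson$(1)$ Galton--Watson tree attached to each of its vertices~\cite{Gri}. The graph of a random map $[n]\to[n]$ has the same limit, for a transparent reason: the path is the orbit of the vertex, and the attached trees consist of iterated preimages.

Hladk\'y, Nachmias and Tran~\cite{HNT} extended the first of these facts from the uniform spanning tree (UST) of the complete graph to the UST of any dense graph. In this paper we show that their theorem has the same transparent explanation. We begin with its statement.

Let $\Omega=[0,1]$ with the Lebesgue measure $\mu$. For a graphon $W:\Omega^2\to[0,1]$ (see Section~\ref{sec:limits}) put
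\[
\deg_W(x)=\int_\Omega W(x,y)\dd y,\qquad b_W(x)=\int_\Omega\frac{W(x,y)}{\deg_W(y)}\dd y\,.
\]
We only consider graphons that are {\bf nondegenerate}, meaning that $\deg_W>0$ almost everywhere. Throughout, $T$ is a tree on $[\ell]=\{1,\dots,\ell\}$, rooted at $1$ and of height $r\ge1$, whose vertices at height $r$ are $p,\dots,\ell$. Its group of root-preserving automorphisms is $\stab_T$. Set
\[
\FREQ(T;W)=\frac1{|\stab_T|}\int_{\Omega^\ell}
\exp\Big(-\sum_{j<p}b_W(\omega_j)\Big)
\frac{\sum_{j=p}^\ell\deg_W(\omega_j)}{\prod_{j=1}^\ell\deg_W(\omega_j)}
\prod_{ij\in E(T)}W(\omega_i,\omega_j)\dd\omega\,.
\]
For a graph $H$, the {\bf ball} $B_H(v,r)$ is the union of all paths of length at most $r$ that start at $v$, rooted at $v$. When $H$ is a tree this is the usual ball. We write $N_T(H)$ for the number of vertices $v$ such that $B_H(v,r)\cong T$ as rooted graphs. Thus $N_T(H)/v(H)$ is the probability that the ball around a uniformly chosen vertex is isomorphic to $T$.

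\begin{thm}[{\cite[Theorem 1.1]{HNT}}]\label{thm:main}
For every nondegenerate graphon $W$, every rooted tree $T$ as above and every $\eps>0$ there is $\xi>0$ with the following property. If $G$ is a connected simple graph on $n\ge\xi^{-1}$ vertices with $\delta_\square(G,W)\le\xi$, and $\T$ is a UST of $G$, then
\[
\PROB\Big(\Big|\frac{N_T(\T)}n-\FREQ(T;W)\Big|\le\eps\Big)\ge1-\eps\,.
\]
\end{thm}

The numbers $\FREQ(T;W)$ describe the following random tree, introduced in~\cite{HNT}.

\begin{defn}\label{def:kappa}
In the branching process $\kappa_W$ every particle has a type in $\Omega$, and some particles are {\bf ancestral}. The root is ancestral and its type has law $\mu$. The non-ancestral children of a particle of type $x$ form a Poisson process on $\Omega$ with intensity $W(x,y)/\deg_W(y)$ at $y$. An ancestral particle of type $x$ also has, independently, one ancestral child, whose type has density $W(x,\cdot)/\deg_W(x)$.
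\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{HNT}}]\label{thm:as}
Let $G_1,G_2,\dots$ be connected simple graphs of strictly increasing orders that converge to a nondegenerate graphon $W$. Let $\T_m$ be a UST of $G_m$, the joint law of these trees being arbitrary. Then almost surely $\T_m$ converges to $\kappa_W$ in the Benjamini--Schramm sense.
\end{thm}

Our proof of Theorem~\ref{thm:main} is self-contained. One outside result, a concentration inequality of Pemantle and Peres~\cite{PP}, is used afterwards to obtain the words ``almost surely'' in Theorem~\ref{thm:as}.

\subsection{Dense and sparse graph limits}\label{sec:limits}

A {\bf graphon} is a symmetric measurable function $\Omega^2\to[0,1]$; see~\cite{Lov} for background. The {\bf cut-norm} of a bounded measurable function $D$ on $\Omega^2$ is $\|D\|_\square=\sup_{A,B}|\int_{A\times B}D|$. For bounded $g,h:\Omega\to\mathbb R$ we have
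\begin{equation}\label{eq:cut}
\Big|\int_{\Omega^2}D(x,y)g(x)h(y)\dd x\dd y\Big|\le4\|D\|_\square\|g\|_\infty\|h\|_\infty\,.
\end{equation}
To see this, split $g$ and $h$ into positive and negative parts, and write each part as the integral of the indicators of its superlevel sets.

Given an $n$-vertex graph $G$, partition $\Omega$ into sets $\Omega_v$, $v\in V(G)$, of measure $1/n$. The indicator $W_G$ of the union of the sets $\Omega_u\times\Omega_v$ with $u\sim v$ is a {\bf representation} of $G$. The {\bf cut-distance} $\delta_\square(G,W)$ is the infimum of $\|W_G-W\|_\square$ over all representations, and $G_m$ {\bf converges} to $W$ if $\delta_\square(G_m,W)\to0$. If $G$ has no isolated vertices, then for $x\in\Omega_v$,
\begin{equation}\label{eq:rep}
\deg_{W_G}(x)=\frac{\deg(v)}n,\qquad b_{W_G}(x)=b(v):=\sum_{u\sim v}\frac1{\deg(u)}\,.
\end{equation}

A sequence of finite trees converges to a random rooted tree in the {\bf Benjamini--Schramm sense}~\cite{BS} if, for every $r$, the $r$-ball around a uniformly chosen vertex converges in distribution to the $r$-ball around the root of the limit.

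\subsection{Discussion}

The proof in~\cite{HNT} decomposes $G$ into dense expanders and estimates effective resistances in them through mixing times. It then runs a second moment argument in conditioned graphs, and passes to the graphon by means of a hierarchy of partitions called anatomies. Nachmias and Peres~\cite{NP} later used Foster's theorem on resistances to treat almost regular graphs whose degrees tend to infinity. For weighted and determinantal extensions see~\cite{Kusz,NPeled}.

The work closest to ours is that of M\'esz\'aros and Peled~\cite{MP}. They couple the UST of a graph of minimum degree $k$ with its $1$-out graph, in which every vertex picks a random neighbor, so that the two differ in $O(n\log k/\sqrt k)$ edges on average. From this they recover the local limit for regular graphs. The idea of reading off the local limit from such a coupling is theirs. The link between spanning trees and random maps is older, and appears in the work of Joyal~\cite{Joy}, Alon~\cite{Alon} and Kostochka~\cite{Kos}.

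The coupling in~\cite{MP} comes from two theorems: Kostochka's lower bound on the number of spanning trees~\cite{Kos} and Marton's transportation inequality~\cite{Mar}. It also requires all degrees to be large, whereas Theorem~\ref{thm:main} allows $o(n)$ vertices of arbitrary degrees. Our coupling is explicit and needs neither theorem. A vertex of small degree costs us at most two edges, so such vertices need no separate treatment.

The two ingredients of our coupling have appeared in other contexts. Changing the parent of a vertex is a standard kind of Metropolis move, and reattaching leaves so as to preserve the uniform measure is used in~\cite{BMS}. The relation between unicyclic subgraphs and edges joining a vertex to an ancestor is known from the study of the looping constant~\cite{LP,KW}. What is new here, to our knowledge, is that together they produce the coupling.

\subsection{About the proof of Theorem~\ref{thm:main}}

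Root a UST. Let each vertex $v$ in turn pick a random neighbor $f(v)$ and make it its parent, unless $f(v)$ is a descendant of $v$. Each step preserves the uniform measure. Failures are rare because few edges of $G$ join a vertex to an ancestor: among the edges of a long cycle, only two can play this role. So the final UST almost equals the graph of the map $f$.

The values of $f$ are independent, so the probability of seeing a given copy of $T$ in its graph is an explicit product. We only need to bound the density of $T$ from below. The matching upper bounds come for free, since the numbers $\FREQ(T;W)$ sum to $1$ over the trees of height $r$. This is why we need neither tightness estimates nor anatomies, although the integrand in $\FREQ$ may be unbounded.

\subsection{Organisation of the paper}

Section~\ref{sec:coupling} constructs the coupling, and Section~\ref{sec:map} counts balls in the graph of a random map. The two theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:sparse}, which is not needed for them, improves the bound of~\cite{MP}.

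\section{Coupling the UST with a random map}\label{sec:coupling}

From now on $G$ is a connected simple graph on $n\ge2$ vertices. Let $f(v)$ be a uniformly chosen neighbor of $v$, independently for all $v\in V(G)$. Let $\Gamma$ be the simple graph on $V(G)$ with edges $\{v,f(v)\}$. Our error terms are expressed through
\[
\eta(G)=n^{-1/4}+\frac1n\big|\{v:\deg(v)<n^{3/4}\}\big|\,.
\]

\subsection{Vertical edges}

Root all spanning trees of $G$ at a fixed vertex $\rho$. An edge of $G$ is {\bf vertical} for a spanning tree $S$ if one of its ends is an ancestor of the other in $S$.

\begin{lem}\label{lem:vertical}
The expected number of edges that are vertical for a UST of $G$ is at most $2n^{3/2}$.
\end{lem}

\begin{proof}
Call an edge of $G$ \emph{long} for $S$ if its ends are at distance more than $\sqrt n$ in $S$. Every vertex has at most $\sqrt n$ ancestors within distance $\sqrt n$. Hence at most $n^{3/2}$ vertical edges are not long.

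Now take all pairs $(S,e)$ with $e$ long for $S$, and group them according to the graph $H=S+e$. This graph has a unique cycle $C$, of length $|C|>\sqrt n$, and its group consists of the $|C|$ pairs $(H-e,e)$ with $e\in E(C)$. Let $z$ be the vertex of $C$ closest to $\rho$ in $H$. In the tree $H-e$, the path from either end of $e$ to $\rho$ follows $C-e$ as far as $z$ and then leaves $C$. So $e$ is vertical for $H-e$ if and only if $z$ is an end of $e$. This holds for exactly two pairs in the group.

Therefore $e$ is vertical in at most a $2/\sqrt n$ fraction of all our pairs. Each $S$ occurs in at most $n^2/2$ pairs, so the average number of long vertical edges is at most $n^{3/2}$.
\end{proof}

\subsection{Reattaching the vertices one by one}

\begin{proposition}\label{prop:coupling}
There is a coupling of $f$ with a UST $\T$ of $G$ such that
\[
\EXP\big|E(\T)\,\triangle\,E(\Gamma)\big|\le5\eta(G)n\,.
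\]
\end{proposition}

\begin{proof}
For a spanning tree $S$, a vertex $v\ne\rho$ and a neighbor $u$ of $v$, define a spanning tree $S^{v\to u}$ as follows. If $u$ is a descendant of $v$, the move \emph{fails} and $S^{v\to u}=S$. Otherwise, replace the edge from $v$ to its parent by $vu$. The parents of all other vertices are unchanged, and so is the set of descendants of $v$. In particular, the move can be undone by a move at $v$. Thus for fixed $v$ and uniformly chosen $u$, the transition matrix of $S\mapsto S^{v\to u}$ is symmetric: for $S\ne S'$, the entries at $(S,S')$ and $(S',S)$ are both $1/\deg(v)$ or both $0$. Hence it preserves the uniform distribution.

List the vertices other than $\rho$ as $w_1,\dots,w_{n-1}$. Take a UST $\cS_0$ independent of $f$, and set
\[
\cS_i=\cS_{i-1}^{\,w_i\to f(w_i)}\quad(1\le i\le n-1),\qquad \T=\cS_{n-1}\,.
\]
As $f(w_i)$ is independent of $\cS_{i-1}$, every $\cS_i$ is a UST. For the same reason, the move at $w_i$ fails with probability $\beta(w_i)/\deg(w_i)$, where $\beta(v)$ is the expected number of neighbors of $v$ in $G$ that are its descendants in a UST. If the move does not fail, then the parent of $w_i$ in $\T$ is $f(w_i)$. Each failure thus accounts for at most two edges of the symmetric difference, and $\rho$ for at most one. So
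\begin{equation}\label{eq:failures}
\EXP\big|E(\T)\,\triangle\,E(\Gamma)\big|\le1+2\sum_v\frac{\beta(v)}{\deg(v)}\,.
\end{equation}
Every summand is at most $1$, and $\sum_v\beta(v)\le2n^{3/2}$ by Lemma~\ref{lem:vertical}. Hence the sum in~\eqref{eq:failures} is at most $|\{v:\deg(v)<n^{3/4}\}|+2n^{3/4}\le2\eta(G)n$.
\end{proof}

\section{Local neighborhoods of the random map}\label{sec:map}

\subsection{Changing a few edges}

The following path count is similar to one in~\cite[Section 4]{NP}.

\begin{lem}\label{lem:lip}
Any two graphs $H,H'$ on the same vertex set satisfy
\[
|N_T(H)-N_T(H')|\le2\ell^r\,\big|E(H)\,\triangle\,E(H')\big|\,.
\]
\end{lem}

\begin{proof}
We may assume that $H'=H+xy$. Suppose that exactly one of $B_H(v,r)$ and $B_{H'}(v,r)$ is isomorphic to $T$. The two balls differ, so $H$ contains a path of length less than $r$ from $x$ or $y$ to $v$. Every edge of $H$ meeting this path lies in both balls. Hence all vertices of the path have degree less than $\ell$ in $H$. There are at most $2\sum_{i<r}(\ell-1)^i\le2\ell^r$ such paths, and so at most this many vertices $v$.
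\end{proof}

\subsection{The density of fixed trees}

For a nondegenerate graphon $U$ and $\delta\in[0,1]$, let
\begin{equation}\label{eq:F}
F_\delta(T;U)=\frac1{|\stab_T|}\sum_{q=p}^\ell\int_{\Omega^\ell}
\prod_{j<p}e^{-b_U(\omega_j)}\prod_{j\ne q}\frac1{\deg_U(\omega_j)+\delta}\prod_{ij\in E(T)}U(\omega_i,\omega_j)\dd\omega\,.
\end{equation}
Then $F_0(T;U)=\FREQ(T;U)$, and $F_\delta\uparrow F_0$ as $\delta\downarrow0$ by monotone convergence. For $\delta>0$ the integrands are at most $\delta^{-\ell}$.

\begin{lem}\label{lem:lower}
For every $\delta\in(0,1]$ and every representation $W_G$ of $G$,
\[
\frac1n\,\EXP N_T(\Gamma)\ge F_\delta(T;W_G)-2\ell^3\delta^{-\ell}\eta(G)\,.
\]
\end{lem}

\begin{proof}
A \emph{copy} of $T$ is a tuple $\mathbf v=(v_1,\dots,v_\ell)$ of distinct vertices with $v_iv_j\in E(G)$ for all $ij\in E(T)$. Given a copy, let $I=\{v_1,\dots,v_{p-1}\}$. For $q\in\{p,\dots,\ell\}$ and $j\ne q$, let $j'$ be the next vertex on the path from $j$ to $q$ in $T$. Let $A(\mathbf v,q)$ be the event that
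\begin{itemize}
\item $f(v_j)=v_{j'}$ for all $j\ne q$, and
\item $f(u)\notin I$ for all the remaining vertices $u$ of $G$, including $v_q$.
\end{itemize}
On this event the edges of $\Gamma$ that meet $I$ are exactly the edges $v_iv_j$ with $ij\in E(T)$. So $j\mapsto v_j$ is an isomorphism from $T$ onto $B_\Gamma(v_1,r)$. Moreover $v_q=f^r(v_1)$, so $f$ and $\mathbf v$ determine $q$. It follows that
\begin{equation}\label{eq:events}
|\stab_T|\cdot\EXP N_T(\Gamma)\ge\sum_{q=p}^\ell\sum_{\mathbf v}\PROB\big(A(\mathbf v,q)\big)\,.
\end{equation}

Put $a_u=\PROB(f(u)\in I)$, the fraction of the neighbors of $u$ that lie in $I$. By independence,
\[
\PROB\big(A(\mathbf v,q)\big)\ge\prod_{j\ne q}\frac1{\deg(v_j)+\delta n}\prod_{u\in V(G)}(1-a_u)\,.
\]
Since $|1-a-e^{-a}|\le a^2$ on $[0,1]$, replacing the factors one at a time shows that $\prod_u(1-a_u)\ge\exp(-\sum_ua_u)-\sum_ua_u^2$. Furthermore,
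\[
\sum_ua_u=\sum_{j<p}b(v_j),\qquad\sum_ua_u^2\le\ell\sum_{j<p}c(v_j),\qquad\text{where }c(v)=\sum_{u\sim v}\frac1{\deg(u)^2}\,.
\]
Consequently
\[
\frac1n\,\PROB\big(A(\mathbf v,q)\big)\ge\frac1{n^\ell}\bigg(\prod_{j<p}e^{-b(v_j)}\prod_{j\ne q}\frac1{\deg(v_j)/n+\delta}-\ell\delta^{-\ell}\sum_{j<p}c(v_j)\bigg)\,.
\]
Sum this over all copies $\mathbf v$. By~\eqref{eq:rep}, the first term gives the $q$-th integral in~\eqref{eq:F} for $U=W_G$, apart from the tuples with a repeated vertex. These contribute at most $\ell^2\delta^{-\ell}/n\le\ell^2\delta^{-\ell}\eta(G)$ to the integral. The average of $c$ over $V(G)$ is $\frac1n\sum_u1/\deg(u)\le\eta(G)$, so the subtracted terms also total at most $\ell^2\delta^{-\ell}\eta(G)$. Now sum over $q$ and use~\eqref{eq:events}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:as}}\label{sec:proof}

\subsection{Two facts about graphons}

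The first fact is a weighted form of the usual counting lemma~\cite[Section 10.5]{Lov}. The convergence of the functions $b$ in it is also a step in~\cite[Section 4.1]{HNT}.

\begin{lem}\label{lem:cont}
Let $W,W_1,W_2,\dots$ be nondegenerate graphons with $\|W_m-W\|_\square\to0$. Then $\deg_{W_m}\to\deg_W$ in $L^1$, and $F_\delta(T;W_m)\to F_\delta(T;W)$ for every $\delta\in(0,1]$.
\end{lem}

\begin{proof}
Write $(Uh)(x)=\int U(x,y)h(y)\dd y$. Applying~\eqref{eq:cut} with $g$ the sign of $W_mh-Wh$, we see that $W_mh\to Wh$ in $L^1$ for every bounded $h$. The choice $h=1$ gives the first assertion.

By Fubini's theorem, every nondegenerate graphon $U$ satisfies
\[
\|b_U-Uh\|_1\le\int_{\Omega^2}U(x,y)\Big|\frac1{\deg_U(y)}-h(y)\Big|\dd x\dd y=\|1-h\deg_U\|_1\,.
\]
Use this for $U=W_m$ and $U=W$, with $h=1/(\deg_W+\theta)$ and $\theta>0$. We get
\[
\limsup_m\|b_{W_m}-b_W\|_1\le2\|1-h\deg_W\|_1=2\int_\Omega\frac\theta{\deg_W(x)+\theta}\dd x\,.
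\]
The right-hand side tends to $0$ with $\theta$, because $W$ is nondegenerate. Thus $b_{W_m}\to b_W$ in $L^1$.

Now take an integral in~\eqref{eq:F} with $U=W_m$, and replace $W_m$ by $W$ one factor at a time. The one-variable factors $e^{-b_{W_m}}$ and $1/(\deg_{W_m}+\delta)$ are bounded and converge in $L^1$, so replacing them costs $o(1)$. To replace $W_m(\omega_i,\omega_j)$, freeze all variables except $\omega_i$ and $\omega_j$. The rest of the integrand is then a function of $\omega_i$ times a function of $\omega_j$. By~\eqref{eq:cut}, the cost is at most $4\delta^{-\ell}\|W_m-W\|_\square=o(1)$.
\end{proof}

The second fact is the computation in~\cite[Section 4.2]{HNT}, which we prove again for completeness.

\begin{lem}\label{lem:kappa}
The probability that the generations $0,\dots,r$ of $\kappa_W$ form a tree isomorphic to $T$ is $\FREQ(T;W)$. In particular, the sum of $\FREQ(T;W)$ over all isomorphism classes of finite rooted trees of height $r$ is $1$.
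\end{lem}

\begin{proof}
By Fubini's theorem $\int b_W=1$, so $b_W<\infty$ almost everywhere. Since types are drawn from densities, almost surely every particle has a type $x$ with $\deg_W(x)>0$ and $b_W(x)<\infty$. Hence the generations $0,\dots,r$ form a finite tree $K$ of height $r$, and the second assertion follows from the first.

Let $M_q$ count the root-preserving isomorphisms $T\to K$ that send $q$ to the ancestral particle of generation $r$. Then $\sum_{q=p}^\ell M_q=|\stab_T|\cdot\mathbf 1_{\{K\cong T\}}$. Consider a Poisson process whose intensity $\lambda$ has total mass $b<\infty$. It has $k$ points with probability $e^{-b}b^k/k!$, and they can then be listed in $k!$ orders. So the expected number of lists $(y_1,\dots,y_k)$ of all its points has density $e^{-b}\prod_i\lambda(y_i)$.

We apply this to the non-ancestral children of each $j<p$, generation by generation, writing $\omega_j$ for the type of the image of $j$. Each $j<p$ contributes the factor $e^{-b_W(\omega_j)}$. The edge from a parent $i$ to its child $j$ contributes $W(\omega_i,\omega_j)/\deg_W(\omega_i)$ if it lies on the path from $1$ to $q$, and $W(\omega_i,\omega_j)/\deg_W(\omega_j)$ otherwise. In both cases the denominator belongs to the end farther from $q$, so each vertex other than $q$ occurs in exactly one denominator. Thus $\EXP M_q$ is the $q$-th integral in~\eqref{eq:F} with $U=W$ and $\delta=0$. Summing over $q$ finishes the proof.
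\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G_m$ be any connected simple graphs of orders $n_m\to\infty$ that converge to $W$, and let $\T_m$ be a UST of $G_m$. We show that
\begin{equation}\label{eq:goal}
\EXP\Big|\frac{N_T(\T_m)}{n_m}-\FREQ(T;W)\Big|\to0\,.
\end{equation}
This suffices: if the theorem failed, then counterexamples for $\xi=1/m$ would form such a sequence, and by Markov's inequality they would violate~\eqref{eq:goal}.

Choose representations $W_m$ of $G_m$ with $\|W_m-W\|_\square\to0$. Since $\deg_{W_m}\to\deg_W$ in $L^1$ and $\deg_W>0$ almost everywhere,
\[
\eta(G_m)=n_m^{-1/4}+\mu\big(\{\deg_{W_m}<n_m^{-1/4}\}\big)\to0\,.
\]
Let $\Gamma_m$ be the graph of the random map on $G_m$, and put $x_m(T)=\EXP N_T(\Gamma_m)/n_m$. Lemmas~\ref{lem:lower} and~\ref{lem:cont} give $\liminf_mx_m(T)\ge F_\delta(T;W)$ for every $\delta\in(0,1]$. Letting $\delta\downarrow0$, we obtain
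\[
\liminf_mx_m(T)\ge\FREQ(T;W)\,.
\]
The same holds for every rooted tree $T'$ of height $r$. Summing over isomorphism classes, we have $\sum_{T'}x_m(T')\le1$. So Fatou's lemma and Lemma~\ref{lem:kappa} yield
\[
\limsup_mx_m(T)\le1-\sum_{T'\not\cong T}\FREQ(T';W)=\FREQ(T;W)\,.
\]
Hence $x_m(T)\to\FREQ(T;W)$.

Changing one value of $f$ changes at most two edges of $\Gamma_m$, and so changes $N_T(\Gamma_m)$ by at most $4\ell^r$, by Lemma~\ref{lem:lip}. Revealing the independent values of $f$ one at a time therefore writes $N_T(\Gamma_m)-\EXP N_T(\Gamma_m)$ as a sum of $n_m$ martingale differences, each bounded by $4\ell^r$. Its variance is thus at most $16\ell^{2r}n_m$. Finally, under the coupling of Proposition~\ref{prop:coupling}, Lemma~\ref{lem:lip} gives $\EXP|N_T(\T_m)-N_T(\Gamma_m)|\le10\ell^r\eta(G_m)n_m$. Altogether,
\[
\EXP\Big|\frac{N_T(\T_m)}{n_m}-x_m(T)\Big|\le10\ell^r\eta(G_m)+\frac{4\ell^r}{\sqrt{n_m}}\to0\,,
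\]
which proves~\eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:as}}

By~\eqref{eq:goal} and Lemma~\ref{lem:kappa}, the convergence holds in probability. To make it almost sure we use~\cite[Theorem 1.1]{PP}, which states the following. Let $\T$ be a UST of a connected $n$-vertex graph $G$, and let $g$ be a real function on the subsets of $E(G)$ that changes by at most $1$ when one edge is added or removed. Then $\PROB(g(\T)-\EXP g(\T)\ge a)\le\exp(-a^2/(8n))$ for all $a>0$.

Lemma~\ref{lem:lip} allows us to take $g=\pm N_T/(2\ell^r)$. Hence for every $\eps>0$,
\[
\PROB\big(|N_T(\T_m)-\EXP N_T(\T_m)|\ge\eps n_m\big)\le2\exp\Big(-\frac{\eps^2n_m}{32\ell^{2r}}\Big)\,.
\]
These bounds are summable, as $n_m\ge m$. By~\eqref{eq:goal} and the Borel--Cantelli lemma, almost surely $N_T(\T_m)/n_m\to\FREQ(T;W)$ for all of the countably many trees $T$. By Lemma~\ref{lem:kappa}, this is Benjamini--Schramm convergence to $\kappa_W$.\qed

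\section{The coupling on graphs of sublinear degrees}\label{sec:sparse}

Adding weights to the proof of Lemma~\ref{lem:vertical} makes the same coupling effective whenever most degrees are large. For graphs of minimum degree $k$ the bound below is at most $7n/\sqrt k$, compared with $O(n\log k/\sqrt k)$ in~\cite[Theorem 1]{MP}.

\begin{proposition}
For every $k\ge1$, the coupling of Proposition~\ref{prop:coupling} satisfies
\[
\EXP\big|E(\T)\,\triangle\,E(\Gamma)\big|\le1+2\big|\{v:\deg(v)<k\}\big|+\frac{6n}{\sqrt k}\,.
\]
\end{proposition}

\begin{proof}
Let a vertical edge whose upper (ancestor) end is $v$ \emph{cost} $1/\deg(v)$ if $\deg(v)\ge k$, and $0$ otherwise. By~\eqref{eq:failures}, it suffices to show that the average total cost over all spanning trees $S$ is at most $3n/\sqrt k$. The edges of $S$ itself cost at most $n/k$.

Give each vertex $x$ the weight $1/\deg(x)$. Call an edge $e\notin S$ \emph{light} if the vertices on the cycle of $S+e$ have total weight at most $k^{-1/2}$, and \emph{heavy} otherwise. The light vertical edges with a given lower end have all their upper ends on one path of weight at most $k^{-1/2}$. So light vertical edges cost at most $n/\sqrt k$ in total.

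Group the pairs $(S,e)$ with $e$ heavy according to $S+e$, as in Lemma~\ref{lem:vertical}. In a group with cycle $C$ exactly two pairs are vertical, so the group costs at most
\[
\frac2k\le\frac2{\sqrt k}\sum_{x\in V(C)}\frac1{\deg(x)}=\frac1{\sqrt k}\sum_{xy\in E(C)}\Big(\frac1{\deg(x)}+\frac1{\deg(y)}\Big)\,.
\]
The last sum has one term for each pair $(S,xy)$ in the group. For a fixed $S$, these terms add up to at most $\sum_{xy\in E(G)}(1/\deg(x)+1/\deg(y))=n$. Hence heavy vertical edges cost at most $n/\sqrt k$ on average.
\end{proof}

\end{document}
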